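\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\bv}{\mathbf v}
\newcommand{\bj}{\mathbf j}
\newcommand{\GD}{\partial\Omega_D}
\newcommand{\GN}{\partial\Omega_N}
\newcommand{\HD}{H^1_D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\lessapprox}

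\begin{document}

\title[Uniform bounds for a MEMS discharge model]{Uniform bounds at every voltage for a drift--diffusion model of electrical discharge in MEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K57, 35Q81, 35B45, 35B44, 82D10}
\keywords{Gas discharge, Townsend ionization, global existence, absorbing ball, quasi-neutral limit, Debye layer}

\begin{abstract}
We consider the drift--diffusion--Poisson system with Townsend ionization that describes a discharge in a MEMS capacitor, in two and three dimensions. For equal diffusivities and a bounded vacuum field, He bounded its nonnegative solutions by a double exponential in time, and asked whether they grow without bound above a threshold voltage. We remove both hypotheses and show that there is no growth at all: every nonnegative solution is bounded uniformly in time and is absorbed by a ball of $L^\infty$ of radius $\exp(C(1+V^2))$, where $V$ measures the voltage. Stationary solutions of size $e^{cV}$ show that an exponential radius is needed. Nonnegativity is needed too: contrary to earlier statements, attachment can make the ion density negative and cause blow-up. Bounded global solutions exist if attachment is absent, weak, or switched off where there are no ions. The main step is to prove that a dense plasma carries almost no current relative to its density.
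\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
Gimperlein, He and Lacey \cite{GHL} describe a discharge in the gap $\Om\subset\R^d$, $d\in\{2,3\}$, of a MEMS capacitor by the system
\begin{equation}\label{sys}
\begin{aligned}
-\epsilon_0\Delta\phi&=p-n,\\
\partial_tp-\nabla\cdot\big(\epsilon_+\nabla p+\mu_+p\nabla\phi-p\bv\big)&=F,\\
\partial_tn-\nabla\cdot\big(\epsilon_-\nabla n-\mu_-n\nabla\phi-n\bv\big)&=F
\end{aligned}
\end{equation}
for the potential $\phi$, the ion density $p$ and the electron density $n$. The permittivity $\epsilon_0$, the diffusivities $\epsilon_\pm$ and the mobilities $\mu_\pm$ are positive constants, and $\bv$ is a given gas velocity. With $\GD$ denoting the electrodes and $\GN$ the rest of the boundary, one prescribes
\begin{equation}\label{bc}
\begin{gathered}
(\phi,p,n)=(\phi_D,p_D,n_D)\ \text{ on }\GD,\qquad \partial_\nu\phi=\partial_\nu p=\partial_\nu n=0\ \text{ on }\GN,\\
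(p,n)|_{t=0}=(p_0,n_0).
\end{gathered}
\end{equation}
The Townsend source is
\begin{equation}\label{town}
F=\Gamma(|\nabla\phi|)\,n,\qquad \Gamma(E)=\mu_-E\big(\alpha_1e^{-\alpha_2/E}-\eta_0\big),
\end{equation}
with $\alpha_1,\alpha_2>0$ and an attachment coefficient $\eta_0\ge0$. For $\gamma=\mu_-\max\{\alpha_1,\eta_0\}$ it satisfies
\begin{equation}\label{S}
|F|\le\gamma\,|\nabla\phi|\,\big(|p|+|n|\big).
\end{equation}

He \cite[Theorem~1.2]{He} showed that the $L^2$-norm of a nonnegative solution grows at most like $\exp(Ce^{Ct})$, under the hypotheses
\[
\text{(H1)}\quad\epsilon_+=\epsilon_-,\qquad\qquad\text{(H2)}\quad\nabla\phi_D\in L^\infty(\Om).
\]
In air, (H1) fails by four orders of magnitude. Among the questions left open in \cite{He} are the case of unequal diffusivities, and the existence of a breakdown voltage above which some solutions tend to infinity as $t\to\infty$ \cite[Problem~6.2]{He}.

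\subsection{Main results}
Assumption~\ref{ass} is in force throughout; neither (H1) nor (H2) is assumed. Our weak solutions (Definition~\ref{def}) carry no sign condition unless one is stated. We put
\[
V:=\nm{\phi_D}_{H^2},\qquad N_0:=1+\nm{p_0}_{L^2}^2+\nm{n_0}_{L^2}^2 .
\]

\begin{theorem}[Uniform bounds]\label{A}
There are $C,c>0$, depending only on
\[
\mathcal D:=\big(\Om,\GD,\epsilon_0,\epsilon_\pm,\mu_\pm,\gamma,\nm{p_D}_{W^{2,3}},\nm{n_D}_{W^{2,3}},\nm{\bv}_{L^\infty}\big),
\]
with the following property. Let $(\phi,p,n)$ be a weak solution of \eqref{sys}--\eqref{bc} on $(0,T)$, $T\le\infty$, with $p,n\ge0$ and with any measurable source satisfying \eqref{S}. Then, for $0<t<T$,
\begin{align}
\nm{p(t)}_{L^2}+\nm{n(t)}_{L^2}&\le CN_0^2e^{-ct}+e^{C(1+V^2)},\label{A2}\\
\nm{p(t)}_{L^\infty}+\nm{n(t)}_{L^\infty}&\le(1+t^{-3/4})\big(CN_0^6e^{-ct}+e^{C(1+V^2)}\big).\label{Ainf}
\end{align}
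\end{theorem}

In particular, \cite[Problem~6.2]{He}, which concerns nonnegative solutions, has a negative answer: unbounded growth occurs at no voltage.

\begin{theorem}[Global existence]\label{B}
Problem \eqref{sys}--\eqref{town} has a unique maximal weak solution, on an interval $(0,T_{\max})$, and $n\ge0$.
\begin{enumerate}
\item[(i)] If $p\ge0$ on $(0,T_{\max})$, then $T_{\max}=\infty$ and \eqref{A2}--\eqref{Ainf} hold.
\item[(ii)] This is the case if $\eta_0=0$. If $p_0,n_0$ are bounded and $p_0$, $p_D|_{\GD}$ have a positive lower bound, it is the case for all $\eta_0\le\eta_*$, where $\eta_*>0$ depends on the other data.
\item[(iii)] For every $\eta_0\ge0$ and all data there is a global nonnegative weak solution of \eqref{sys}--\eqref{bc}, satisfying \eqref{A2}--\eqref{Ainf}, whose source is \eqref{town} with $\eta_0$ replaced by $\eta_0\vartheta$. Here $0\le\vartheta(x,t)\le1$, and $\vartheta=1$ a.e.\ on $\{p>0\}$.
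\end{enumerate}
\end{theorem}

\begin{theorem}[Sharpness]\label{C}
Let $d=2$, $\epsilon_0=\epsilon_\pm=\mu_\pm=1$ and $\bv=0$, and let $F$ be given by \eqref{town}.
\begin{enumerate}
\item[(i)] Let $\Om$ be the unit disc, $\GD=\partial\Om$, $\phi_D=0$ and $\alpha_1<\eta_0$. There are smooth, positive, compatible carrier data for which $T_{\max}\le1$. The $L^2$-norm of the solution blows up, and $p$ changes sign before it does.
\item[(ii)] Let $\Om=(0,1)^2$, with electrodes $x_1=0$ and $x_1=1$ at constant potentials, and $p_D=n_D=1$. Let $\alpha_1$ be large, $\alpha_2\le1/(10\alpha_1)$ and $\eta_0\le\alpha_1/4$. Then along a sequence $V\to\infty$ there are positive stationary solutions with $\nm n_{L^1}\ge e^{cV}$.
\end{enumerate}
\end{theorem}

In \cite{GHL,He}, nonnegativity is part of the definition of a solution, and its preservation is asserted for every $\eta_0>0$. The data of Theorem~\ref{C}(i) satisfy (H1) and (H2), so this assertion is incorrect, and \cite[Theorem~1.2]{He} has to be read with the proviso of Theorem~\ref{B}(i). The reason is that the sink in the ion equation does not vanish with $p$. The approximating problem of \cite[\S3]{GHL} multiplies this sink by $Mp/(1+Mp)$, a factor that need not tend to $1$ where the limit density vanishes. Theorem~\ref{B}(iii) takes this into account. Our proofs do not use the local theory of \cite{GHL}.

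\subsection{Background and related work}
\emph{Ionization.} Stationary solutions of \eqref{sys} are constructed for small data in \cite{HX}, and their local stability is studied in \cite{He2}. Stability near the non-ionized state of a related discharge model is analysed in \cite{SS}. For the semiconductor equations, the classical global theory \cite{GG} does not cover avalanche generation, for which local well-posedness is proved in \cite{DR}. We know of no published bound for \eqref{sys}--\eqref{town} that is uniform in time for large data and voltages.

\emph{Methods.} The balance between electrostatic energy and Joule heating is the main tool of \cite{He}. Weighting the carrier equations by $1/\mu_\pm$ gives the Coulomb terms a sign; this is used in \cite{GHL,He}, and a related maximum principle for $F=0$ is in \cite{CIL}. Entropy methods for the quasi-neutral limit go back to \cite{GLMS,JP}. In our setting the limiting density vanishes on the electrodes, and a layer of width $\lambda^{2/3}$ appears, $\lambda$ being the scaled Debye length. This scale is known in electrochemistry \cite{SN}. We also use Nash's method \cite{Na}, the truncation estimates of Boccardo and Gallou\"et \cite{BG}, and Lipschitz truncation \cite{AF} at a level chosen as in \cite{DMS}.

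\subsection{Strategy and outline}
Suppose that the densities are of size $N\gg1$. Formally they are both close to $N\rho$, and the current is proportional to $\rho\nabla u$, where $u=\phi-\beta\log\rho$ and $\beta=(\epsilon_--\epsilon_+)/(\mu_++\mu_-)$. If the current vanishes, \eqref{S} bounds the scaled source by $C|\nabla\rho|$. Then $\rho$ solves a heat equation with bounded drift and absorbing electrodes, and it decays however large $\gamma$ is.

The work lies in showing that the current is small. Towards an electrode, $\rho$ falls through about $\log N$ dyadic levels, which act as resistors in series. The ambipolar potential drop across these levels is also of order $\log N$, and we must show that it drives no current. Proposition~\ref{energy} does this: it bounds the energy $\iint\rho|\nabla u|^2$ outside the layer by $C\log\log N$. Proposition~\ref{small} converts this bound into smallness of the current in $L^1$.

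Section~\ref{s2} contains preliminaries. Theorems~\ref{A}, \ref{B} and~\ref{C} are proved in Sections~\ref{s3}, \ref{s4} and~\ref{s5}, and Section~\ref{s6} lists open problems.

\section{Preliminaries}\label{s2}

\subsection{Notation}
We write $\nm\cdot_m$ for the norm of $L^m(\Om)$, $L^mX$ for $X$-valued $L^m$-functions of time, and $L^m_{t,x}$ for $L^mL^m$. The space $\HD$ consists of the $H^1$-functions vanishing on $\GD$, and $H^{-1}_D$ is its dual. The energy space $\cX:=L^\infty L^2\cap L^2H^1$ embeds into $L^{10/3}_{t,x}\cap L^4L^3$. We use the three-dimensional Sobolev exponents, which are also admissible for $d=2$.

We set $(c_+,c_-):=(p,n)$ and $s:=p+n$; a sum $\sum$ without index runs over the two signs. The constants $C,c>0$ depend only on $\mathcal D$ unless stated otherwise, and $X\ls Y$ means $X\le CY$.

\subsection{Assumptions and weak solutions}
The geometry is that of \cite{GHL,He}, and the conditions on the data are weaker than there.

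\begin{assumption}\label{ass}\hfill
\begin{enumerate}
\item[(A1)] $\Om$ is a bounded Lipschitz domain. The sets $\GD\neq\emptyset$ and $\GN$ are disjoint open $C^{1,1}$ pieces of $\partial\Om$ whose closures cover it. They meet, if at all, transversally, at an angle of at most $\pi/2$.
\item[(A2)] $\phi_D\in H^2(\Om)$ is harmonic, and $\partial_\nu\phi_D=0$ on $\GN$.
\item[(A3)] $p_D,n_D\in W^{2,3}(\Om)$ and $p_0,n_0\in L^2(\Om)$ are nonnegative, and $\partial_\nu p_D=\partial_\nu n_D=0$ on $\GN$.
\item[(A4)] $\bv\in L^\infty(\Om\times(0,\infty))^d$ is divergence free and tangential to $\partial\Om$.
\end{enumerate}
\end{assumption}

\begin{definition}\label{def}
A triple $(\phi,p,n)$ is a \emph{weak solution} on $(0,T)$ if, on every $(0,T')$ with $T'<T$, we have $p-p_D,\,n-n_D\in L^2\HD\cap H^1H^{-1}_D$ and $\phi-\phi_D\in L^\infty\HD$, the equations \eqref{sys} hold weakly against test functions in $\HD$, and the initial values are attained in $L^2$.
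\end{definition}

We use without comment the chain rule in time for this class \cite{AL}.

\subsection{Auxiliary inequalities}
Let $\cA$ be the self-adjoint operator $-\Delta$ with form domain $\HD$, and $[f]_\sigma:=\nm{\cA^{\sigma/2}f}_2$. Let $\Pi$ be the orthogonal projection of $L^2(\Om)^d$ onto $\nabla\HD$. We put
\[
\mu:=\mu_++\mu_-,\qquad D:=(\mu_-\epsilon_++\mu_+\epsilon_-)/\mu .
\]

\begin{lemma}\label{aux}\hfill
\begin{enumerate}
\item[(i)] We have $\nm f_{H^2}\ls[f]_2$, $\ \nm f_\infty+\nm{\nabla f}_{18/5}\ls[f]_{5/3}$, and
\[
\nm{e^{-t\cA}f}_\infty\ls t^{-3/4}e^{-ct}\nm f_2,\qquad [e^{-t\cA}f]_{5/3}\ls t^{-23/24}\nm f_{12/7}.
\]
\item[(ii)] If $\partial_tw+D\cA w=G$ and $w(0)=0$, then $\nm{\partial_tw}_{L^mL^2}+\nm w_{L^mH^2}\ls\nm G_{L^mL^2}$ for $m=2,3$.
\item[(iii)] There is $r\in[9/5,2)$, fixed from now on, such that $\Pi$ is bounded in the $L^r$-norm.
\item[(iv)] For $Y\in H^1\cap L^\infty$ there is $Y^*\ge0$ with $\nm{Y^*}_2\ls\nm Y_{H^1}$ such that, for each $\Lambda>0$, $Y$ agrees a.e.\ on $\{Y^*\le\Lambda\}$ with a $C\Lambda$-Lipschitz function $Y_\Lambda$ satisfying $|Y_\Lambda|\le\nm Y_\infty$.
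\end{enumerate}
\end{lemma}

\begin{proof}
The $H^2$-estimate is \cite[Proposition~2.2]{GHL}. By interpolation, $\nm f_{H^\sigma}\ls[f]_\sigma$ for $0\le\sigma\le2$. The rest of (i) follows from the spectral theorem, Agmon's inequality and the embeddings $H^{2/3}\subset L^{18/5}$, $H^{1/4}\subset L^{12/5}$. Part (ii) is maximal regularity in Hilbert spaces \cite{dS}. By Gr\"oger's $W^{1,r'}$-estimate for the mixed problem \cite{Gr}, $\Pi$ is bounded on $L^{r'}$ for $r'>2$ close to $2$, and (iii) follows by duality. Part (iv) is the truncation of \cite{AF}, with $Y^*$ the maximal function of the gradient of an extension of $Y$.
\end{proof}

\begin{lemma}[Bounded drift]\label{drift}
Let $w\in L^2\HD\cap H^1H^{-1}_D$ solve $\partial_tw+D\cA w=G\in L^2_{t,x}$ on $(0,t)$, with $|G|\le B|\nabla w|+G_0$ and $G_0\ge0$. Then, with constants depending only on $\mathcal D$ and $B$,
\[
\nm{w(t)}_1\ls e^{-ct}\nm{w(0)}_1+\nm{G_0}_{L^1_{t,x}},\qquad \nm{\nabla w}_{L^1_{t,x}}\ls\nm{w(0)}_1+\nm{G_0}_{L^1_{t,x}}.
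\]
\end{lemma}

\begin{proof}
Write $G=\mathbf b\cdot\nabla w+G_1$ with $|\mathbf b|\le B$ and $|G_1|\le G_0$. By Duhamel's formula for the drift $\mathbf b$, we may assume $G_1=0$.

On an interval $(0,\tau)$, $\tau\le1$, put $M:=\nm{w(0)}_1+\nm G_{L^1_{t,x}}$. Testing with the truncation $w_k$ of $w$ at $\pm k$ gives $\sup_t\nm w_1\le M$ and $\nm{w_k}_\cX^2\ls kM$. Hence $\{|w|\ge k\}$ has space-time measure $\ls(M/k)^{5/3}$. Apply the Cauchy--Schwarz inequality on $\{|w|<k\}$ and on the dyadic levels above $k$. For $k=M\tau^{-3/5}$ this gives
\[
\nm{\nabla w}_{L^1_{t,x}}\ls(\tau kM)^{1/2}+M(M/k)^{1/3}\ls\tau^{1/5}M .
\]
Thus $M\le2\nm{w(0)}_1$ for small $\tau$, and both estimates hold on bounded intervals. The energy inequality and Nash's inequality
\begin{equation}\label{nash}
\nm f_2\ls\nm f_1^{2/5}\nm{\nabla f}_2^{3/5}\qquad(f\in\HD)
\end{equation}
now give $\nm{w(1)}_2\ls\nm{w(0)}_1$. Duhamel's formula for $\cA$ gives $\nm{\nabla w(1+t)}_2\ls t^{-1/2}\nm{w(1)}_2$ for $t\le1$, and then $\nm{w(2)}_\infty\ls\nm{w(0)}_1$.

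It remains to prove exponential decay in $L^\infty$. The evolution preserves order, so let $0\le w(0)\le1$; then $0\le w\le1$. For $\delta>0$, the function $Y:=\log\frac{1+\delta}{1+\delta-w}$ vanishes on $\GD$ and satisfies
\[
\partial_tY-D\Delta Y=\mathbf b\cdot\nabla Y-D|\nabla Y|^2\le B^2/(4D).
\]
By Lemma~\ref{aux}(i), there is a time $t_*$, independent of $\delta$, with $Y(t_*)\le\frac12\log\frac{1+\delta}\delta+C$. Hence $1+\delta-w(t_*)\ge e^{-C}\delta^{1/2}$, so $w(t_*)\le1-\delta$ for a fixed small $\delta$. Iterating gives the decay.
\end{proof}

\section{Uniform bounds: proof of Theorem~\ref{A}}\label{s3}

In this section $(\phi,p,n)$ is as in Theorem~\ref{A}. Dividing the densities and the source by $\epsilon_0$, we may assume $\epsilon_0=1$. Put
\[
a_\pm:=1/\mu_\pm,\qquad\theta_\pm:=\epsilon_\pm/\mu_\pm,\qquad\beta:=(\epsilon_--\epsilon_+)/\mu,
\]
and note that $\sum(\theta_\pm-a_\pm D)=0$. Let $c_{\pm,D}$ stand for $p_D,n_D$, and $b_0:=1+2\max\nm{c_{\pm,D}}_\infty$.

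\subsection{A smoothing estimate independent of the field}

\begin{lemma}\label{smooth}
For $1\le m_0,m_1\le m\le\infty$,
\[
\nm{s(t)}_m\ls1+t^{-\frac32(\frac1{m_0}-\frac1m)}\nm{s(0)}_{m_0}+\int_0^t(t-t')^{-\frac32(\frac1{m_1}-\frac1m)}\nm{F(t')}_{m_1}\,dt'.
\]
\end{lemma}

\begin{proof}
By the Poisson equation, $U_\pm=c_\pm-b_0$ solves the linear system
\[
(\partial_t+\bv\cdot\nabla)U_\pm-\epsilon_\pm\Delta U_\pm\mp\mu_\pm\nabla\phi\cdot\nabla U_\pm+\mu_\pm c_\pm(U_\pm-U_\mp)=f_\pm
\]
with $f_\pm=F$. With homogeneous boundary conditions this system is well posed in $L^2$, because $\nabla\phi\in L^\infty L^6$ and $c_\pm\in L^\infty L^2$ locally in time.

Let $U$ be any solution with $f_\pm=0$. Let $\Phi$ be convex, with $\Phi'$ Lipschitz and $\Phi(U_\pm)=\Phi'(U_\pm)=0$ on $\GD$. Test with $a_\pm\Phi'(U_\pm)$ and integrate the drift by parts:
\begin{multline*}
\frac d{dt}\sum a_\pm\int\Phi(U_\pm)+\sum\theta_\pm\int\Phi''(U_\pm)|\nabla U_\pm|^2\\
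=-\sum\int c_\pm\big[\Phi(U_\mp)-\Phi(U_\pm)-\Phi'(U_\pm)(U_\mp-U_\pm)\big]\le0 .
\end{multline*}
So the evolution preserves order and contracts every $L^m$-norm weighted by $a_\pm$. The choice $\Phi(x)=x^2$ and \eqref{nash} bound its $L^1\to L^2$ norm over a time $t$ by $Ct^{-3/4}$. The same holds for the adjoint evolution, which contracts $L^1$ and has the same quadratic form. Duality and interpolation give all the $L^{m_0}\to L^m$ bounds. Finally, $c_\pm-b_0\le0$ on $\GD$, so the choice $\Phi(x)=(x^+)^2$ shows that $c_\pm-b_0$ lies below the solution with the same initial value and source and with zero boundary values. Duhamel's formula concludes the proof.
\end{proof}

\subsection{Scaling and the halving step}
For $N\ge1$ let $\lambda:=N^{-1/2}$, $b:=\lambda^2b_0$, and
\[
P_\pm:=\lambda^2(c_\pm-c_{\pm,D})+b,\quad q:=P_+-P_-,\quad\rho:=\frac{\mu_+P_++\mu_-P_-}\mu,\quad u:=\phi-\beta\log\rho .
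\]
Then $P_\pm\ge\lambda^2c_\pm+b/2$, $P_\pm=b$ on $\GD$, and $|P_\pm-\rho|\le|q|\ls\rho$. Let $q_D:=p_D-n_D$, $\phi_*:=\phi_D+\cA^{-1}q_D$ and $\psi:=\phi-\phi_*$. Until the end of the proof of Proposition~\ref{halve} we write $F$ for $\lambda^2F$, so that $|F|\ls\rho|\nabla\phi|$. The system becomes
\begin{equation}\label{P}
a_\pm(\partial_t+\bv\cdot\nabla)P_\pm=\nabla\cdot(\theta_\pm\nabla P_\pm\pm P_\pm\nabla\phi)+a_\pm(F+R_\pm),\qquad\lambda^2\cA\psi=q,
\end{equation}
where $R_\pm:=\lambda^2\big[\epsilon_\pm\Delta c_{\pm,D}-\bv\cdot\nabla c_{\pm,D}\mp\mu_\pm\nabla\cdot((b_0-c_{\pm,D})\nabla\phi)\big]$. Subtracting the equations for $\partial_tP_\pm$ gives, for $\chi\in\HD$,
\begin{equation}\label{charge}
\langle\partial_tq,\chi\rangle=\int\bj\cdot\nabla\chi,\qquad-\bj:=\mu\rho\nabla u+D\nabla q+\bj_1,
\end{equation}
with $\bj_1:=-q\bv-\nabla\cA^{-1}(R_+-R_-)$. By (A3) and Lemma~\ref{aux}(i),
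\begin{equation}\label{rem}
\nm{R_\pm}_2+\nm{\bj_1}_2\ls\nm q_2+\lambda^2(1+V).
\end{equation}
The electrostatic energy, the Joule heating and the Fisher information are
\[
\cE:=\frac{\lambda^2}2\nm{\nabla\psi}_2^2,\qquad\cJ:=\int\rho|\nabla\phi|^2,\qquad\cI:=\sum\int\frac{|\nabla P_\pm|^2}{P_\pm}.
\]
By \eqref{charge}, $\lambda^2\partial_t\nabla\psi=\Pi\bj$ and $\cE'=\int\bj\cdot\nabla\psi$. Also $\int\rho|\nabla u|^2\ls\cJ+\cI$.

Let $\Phi$ be convex on $[b/2,\infty)$, with $\Phi'$ Lipschitz and $\Phi(b)=\Phi'(b)=0$, and let $\Psi'(x)=x\Phi''(x)$. Testing \eqref{P} with $\Phi'(P_\pm)$ gives
\begin{equation}\label{ent}
\frac d{dt}\sum a_\pm\int\Phi(P_\pm)+\sum\theta_\pm\int\Phi''(P_\pm)|\nabla P_\pm|^2+\mathcal S_\Psi=\sum a_\pm\int(F+R_\pm)\Phi'(P_\pm).
\end{equation}
By Young's inequality, the screening term $\mathcal S_\Psi:=\int(\lambda^{-2}q+q_D)(\Psi(P_+)-\Psi(P_-))$ satisfies
\begin{equation}\label{screen}
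\mathcal S_\Psi\ge\frac1{2\lambda^2}\int q\big(\Psi(P_+)-\Psi(P_-)\big)-C\lambda^2\int\sup\Psi',
\end{equation}
where the supremum is taken between $P_-$ and $P_+$. The first term on the right is nonnegative.

Put $L:=\log N$. We call a time $t_0$ \emph{$N$-admissible} if $P_\pm(t_0)-b\in\HD$ and
\[
\nm{\rho(t_0)}_1\le1,\qquad\cE(t_0)\le1,\qquad\nm{P_\pm(t_0)}_{H^1}\le L^3 .
\]
Each left-hand side is $1/N$ times a quantity independent of $N$. In particular, an admissible time stays admissible when $N$ increases.

\begin{proposition}[Halving]\label{halve}
There are $T_*\ge2$ and $C_*\ge1$, depending only on $\mathcal D$, such that the following holds if $L\ge C_*(1+V^2)$ and $t_0$ is $N$-admissible. We have $\nm{\rho(t)}_2\ls L^3$ for $t\in[t_0,t_0+T_*]$, $t<T$. If $t_0+T_*<T$, there is an $N/2$-admissible time in $[t_0+1,t_0+T_*]$.
\end{proposition}

We take $t_0=0$. The constants $T_*\ge2$ and $A\ge2$ will be fixed in Section~\ref{closure}. Until then we work on an interval $(0,T')$, with $T'\le T_*$ and $T'<T$, on which
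\begin{equation}\label{boot}
\sup_t\nm\rho_1\le A,\qquad\iint|F|\le A,\qquad\sup_t\nm\rho_2\le1/\lambda .
\end{equation}
Here $\iint$ denotes the integral over $\Om\times(0,T')$. Constants may now depend on $A$ and $T_*$, but not on $T'$, $N$ or $V$. We write $X\la Y$ for $X\le CL^CY$. We assume that $N$ is large and $1+V^2\le L$, so that $\nm{\phi_*}_{H^2}^2\ls L$. Admissibility gives
\begin{equation}\label{q0}
\nm{q(0)}_2^2=\lambda^2\int\nabla\psi(0)\cdot\nabla q(0)\la\lambda .
\end{equation}

\subsection{Bounds with logarithmic losses}

\begin{lemma}\label{basic}\hfill
\begin{enumerate}
\item[(a)] $\sup_t\cE+\int_0^{T'}(\cI+\cJ+\lambda^{-2}\nm q_2^2)\,dt\ls L^2$.
\item[(b)] $\nm{P_\pm}_\cX\ls L^3$. On $(1,T')$ the same bound holds with $L^2$ in place of $L^3$.
\item[(c)] $\iint_{\{\rho<k\}}|\nabla\rho|^2\ls k$ for $k\ge b$. Moreover $\int\cI\,dt\ls L$ and $\iint_{\{\rho>1/L\}}|\nabla\rho|^2/\rho\ls\log L$.
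\item[(d)] $\nm F_{L^{4/3}L^{12/7}}+\nm F_{L^2L^{4/3}}+\nm F_{L^{20/13}_{t,x}}+\nm\rho_{L^1L^\infty}\la1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $\Phi'(x)=\log(x/b)$ in \eqref{ent}. Since $\log^2(P_\pm/b)\ls L^2+\lambda^2\rho$, \eqref{boot} gives $\int|F\Phi'(P_\pm)|\ls L\cJ^{1/2}$ and $\int\Phi(P_\pm(0))\ls L$. With \eqref{rem} and \eqref{screen},
\[
\frac d{dt}\sum a_\pm\int\Phi(P_\pm)+c\big(\cI+\lambda^{-2}\nm q_2^2\big)\ls L\cJ^{1/2}+1 .
\]
The Sobolev inequality for $\sqrt\rho$ gives $\nm\rho_3\ls1+\cI$, whence $\int\rho|\nabla\phi_*|^2\ls L\nm\rho_{3/2}\ls L^2+\cI$. Using also $\nm{\nabla\psi}_2\ls\lambda^{-2}\nm q_2$ for the term with $\bj_1$, we get from $\cE'=\int\bj\cdot\nabla\psi$ that
\[
\cE'+\tfrac\mu2\cJ\ls\cI+\lambda^{-2}\nm q_2^2+L^2 .
\]
Add a small multiple of this inequality to the previous one and integrate.

(b) Take $\Phi'(x)=x-b$, and let $X$ be the $\cX$-norm of $(P_+,P_-)$ on $(t',T')$. On this interval $\iint|F|\rho\ls L(\iint\rho^3)^{1/2}\ls LX^{3/2}$. Thus $X^2\ls1+\nm{\rho(t')}_2^2+LX^{3/2}$, so $X\ls\nm{\rho(t')}_2+L^2$. Use $t'=0$, and, if $T'>1$, a time $t'<1$ with $\nm{\rho(t')}_3\ls1+\cI(t')\ls L^2$.

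(c) Let $\Phi'$ be the truncation of $x-b$ at $\pm k$. Then \eqref{ent} and \eqref{boot} give $\iint_{\{P_\pm<k\}}|\nabla P_\pm|^2\ls k$. The first claim follows because $P_\pm\ls\rho$. For the other two, sum over the dyadic levels below $L^6$, and use (b) above $L^6$.

(d) We have $|F|\ls\sqrt\rho\cdot\sqrt\rho|\nabla\phi|$, and (b) bounds $\sqrt\rho$ in $L^4L^{12}$, $L^\infty L^4$ and $L^{20/3}_{t,x}$. The last bound is Lemma~\ref{smooth} with $(m_0,m_1,m)=(2,12/7,\infty)$, whose kernels $t^{-3/4}$ and $t^{-7/8}$ are integrable.
\end{proof}

\subsection{The two sides of the Debye layer}
Put $K:=\lambda^{2/3}$. This is both the width of the layer and the density in it. Let $\zeta_\delta:=\min\{\operatorname{dist}(\cdot,\GD)/\delta,1\}$, so that $|\{\zeta_\delta<1\}|\ls\delta$. The first lemma says that low densities dissipate entropy only near the electrodes.

\begin{lemma}[Low densities]\label{low}
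For $\lambda\le k\le\delta\le1$,
\[
\iint\zeta_\delta^2\Big[\sum\mathbf 1_{\{P_\pm<k\}}\frac{|\nabla P_\pm|^2}{P_\pm}+\frac q{\lambda^2}\big(\min\{P_+,k\}-\min\{P_-,k\}\big)\Big]\la(k/\delta)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\zeta=\zeta_\delta$, $\Phi'(x)=\log(\min\{x,k\}/k)$ and $\Phi(k)=0$. Then $0\le\Phi\le k$ and $x\Phi'(x)^2\le k$. Test \eqref{P} with $\zeta^2\Phi'(P_\pm)\in\HD$. The initial value and the convection contribute $O(k)$. The diffusion gives the first term of the claim, up to an error $C\iint P_\pm\Phi'(P_\pm)^2|\nabla\zeta|^2\ls k/\delta$. For $P=P_\pm$, the drift is
\[
\int P\nabla\phi\cdot\nabla(\zeta^2\Phi'(P))=\int(\lambda^{-2}q+q_D)\zeta^2\min\{P,k\}+\int\big(P\Phi'(P)-\min\{P,k\}\big)\nabla\phi\cdot\nabla\zeta^2 .
\]
The difference of the first integrals for the two signs is the second term of the claim, up to $O(k)$. The last integral is $\ls\int(kP)^{1/2}|\nabla\phi||\nabla\zeta|\ls(k\cJ/\delta)^{1/2}$. Finally, $|\Phi'(P_\pm)|\ls L\mathbf 1_{\{P_\pm<k\}}$, and $\rho\le k+|q|$ on $\{P_\pm<k\}$. By Lemma~\ref{basic}(a) and \eqref{rem}, the sources therefore contribute $\la(k+\lambda)^{1/2}$.
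\end{proof}

The second lemma gives quasi-neutrality at all densities well above $K$.

\begin{lemma}[High densities]\label{high}
For $K\le k\le K^{1/2}$ there is $W\ge0$ with
\begin{equation}\label{Wreg}
\nm{\partial_tW}_{L^2_{t,x}}+\nm W_{C([0,T'],\HD)}\la k/K
\end{equation}
such that, for $H:=\log(1+W/k)$ and $\hat\rho:=\rho-b+k$,
\begin{multline}\label{QN}
\sup_t\nm{\rho-W}_1+\iint\frac{|\nabla\rho-\hat\rho\nabla H|^2+|\nabla q|^2}{\rho+k}\\
+\iint\frac q{\lambda^2}\big(\max\{P_+,k\}-\max\{P_-,k\}\big)\la(K/k)^c .
\end{multline}
\end{lemma}

\begin{proof}
\emph{The comparison function.} Let $\Lambda:=(k/K)^{1/4}$. With $F^+,F^-\ge0$ the positive and negative parts of $F$, put $G:=\min\{F^+,\Lambda\}$ and $\sigma:=\min\{F^-/\rho,\Lambda\}$. The remainder $F_1:=F-G+\sigma\rho$ satisfies $|F_1|\le|F|$ and vanishes unless $|F|>\Lambda$ or $|\nabla\phi|\ge c\Lambda$. By Lemma~\ref{basic}, $\iint|F_1|\la\Lambda^{-1/3}$, and interpolation with $L^{4/3}_{t,x}$ gives $\nm{F_1}_{L^{6/5}_{t,x}}\la\Lambda^{-1/9}$. Let
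\[
\partial_tW+\bv\cdot\nabla W+D\cA W+\sigma W=G,\qquad W(0)=e^{-\cA/\Lambda}(\rho(0)-b)^+ .
\]
Then $W\ge0$, $[W(0)]_2\la\Lambda^{1/2}$ and $\nm{W(0)-\rho(0)}_2\la\Lambda^{-1/2}$. The energy estimate gives $\nm W_\cX\la\Lambda$. Lemma~\ref{aux}(ii), first with $m=2$ and then with $m=3$, gives
\[
\nm{\partial_tW}_{L^2_{t,x}}+\nm W_{C([0,T'],\HD)}+\nm W_{L^3H^2}\la\Lambda^2,
\]
which implies \eqref{Wreg}. Put $M:=W+k$. Since $M=k$ on $\GD$ and $\partial_\nu W=0$ on $\GN$,
\[
\int|\nabla H|^4=-\frac13\int(k^{-3}-M^{-3})\,\nabla\cdot\big(|\nabla W|^2\nabla W\big)\ls k^{-3}\nm W_{H^2}^3 .
\]
As $\nm q_{L^2_{t,x}}\la\lambda$ and $\lambda k^{-3/2}=\Lambda^{-6}$, we conclude that
\begin{equation}\label{qH}
\iint|q||\nabla H|^2+\iint\frac{|q||\Delta W|}M\la\Lambda^{-3}.
\end{equation}

\emph{Relative entropy.} Let $\hat P_\pm:=P_\pm-b+k$, $z_\pm:=\hat P_\pm/M$ and
\[
\mathcal H:=\sum a_\pm\int\big(\hat P_\pm\log z_\pm-\hat P_\pm+M\big).
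\]
The integrand lies between $(\hat P_\pm^{1/2}-M^{1/2})^2$ and $(\hat P_\pm-M)\log z_\pm$. Since $\sup_t\nm{\log z_\pm}_6\la1$, \eqref{q0} gives $\mathcal H(0)\la\Lambda^{-1/2}$.

Test \eqref{P} with $\log z_\pm\in\HD$ and the equation for $W$ with $a_\pm(z_\pm-1)$, and use $\nabla P_\pm\cdot\nabla\log z_\pm=\hat P_\pm|\nabla\log z_\pm|^2+\nabla M\cdot\nabla z_\pm$. The convection terms cancel. With $\Psi'(x)=x/(x-b+k)$ we obtain
\begin{multline*}
\mathcal H'+\sum\theta_\pm\int\hat P_\pm|\nabla\log z_\pm|^2+\mathcal S_\Psi=\int q\nabla\phi\cdot\nabla H+(\theta_+-a_+D)\int\frac{q\Delta W}M\\
+\sum a_\pm\int\big[(F+R_\pm)\log z_\pm-(G-\sigma W)(z_\pm-1)\big].
\end{multline*}
By \eqref{qH} and $|q|\ls\rho$, the time integrals of the first two terms on the right are $\la\Lambda^{-3/2}$. In the last term, omitting the index $\pm$, we have $G(\log z-z+1)\le0$ and
\[
-\rho\log z+W(z-1)=-(\hat P\log z-\hat P+M)+(\hat P-\rho)\log z-k(z-1)\le(|q|+k)|\log z|+k .
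\]
Its time integral is therefore $\la\Lambda(\lambda+k)+\Lambda^{-1/9}$. As $\lambda\le k\le\Lambda^{-4}$, this proves
\[
\sup_t\mathcal H+\sum\iint\hat P_\pm|\nabla\log z_\pm|^2+\lambda^{-2}\iint q\big(\Psi(P_+)-\Psi(P_-)\big)\la\Lambda^{-1/9}.
\]
The bound on $\mathcal H$ controls the first term of \eqref{QN}. The second is controlled by \eqref{qH} and the identity $\nabla P_\pm=\hat P_\pm\nabla H+\hat P_\pm\nabla\log z_\pm$. For the third, note that $\Psi'\ge\frac12$ on $[k,\infty)$.
\end{proof}

Add the two lemmas for $k=K^{1/2}$ and $\delta=K^{1/4}$. This gives $\lambda^{-2}\iint\zeta_\delta^2q^2\ls\lambda^c$. Since $\lambda^2\cE\ls\nm q_{6/5}^2\ls\nm{\zeta_\delta q}_2^2+\delta^{2/3}\nm q_2^2$, it follows that
\begin{equation}\label{Esmall}
\int_0^{T'}\cE\,dt\ls\lambda^c .
\end{equation}

\subsection{The energy of the current}

\begin{proposition}\label{energy}
We have $\iint_{\{\rho>K\}}\rho|\nabla u|^2\ls\log L$.
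\end{proposition}

\begin{proof}
Let $k:=KL^m$ and $k_0:=KL^{-m}$, where $m$ is a large constant. The powers of $L$ hidden in Lemmas~\ref{low} and~\ref{high} do not depend on $m$. We may therefore take $W,H$ from Lemma~\ref{high} with the left-hand side of \eqref{QN} at most $L^{-100}$. Then $\iint(\rho+k)|\nabla H|^2\ls L$ by Lemma~\ref{basic}(c). Set
\[
h:=\min\Big\{\frac{2H}{\log(1/k)},1\Big\},\qquad\Theta:=\beta H-\phi_*h,\qquad\chi:=\psi-\Theta\in\HD .
\]
The function $h$ spreads the applied voltage over about $L$ dyadic levels. We have $|\nabla h|\ls|\nabla H|/L$, and $W<k^{1/2}$ where $h<1$. Hence $\nm{\rho\mathbf 1_{\{h<1\}}}_1\ls L^{-100}$. Using $\nm f_{3/2}\le\nm f_1^{1/3}\nm f_2^{2/3}$ and $\nm{\phi_*}_\infty^2+\nm{\nabla\phi_*}_6^2\ls L$, we find
\begin{equation}\label{volt}
\iint\rho\big|\nabla\big(\phi_*(1-h)\big)\big|^2\ls1,\qquad\iint(\rho+k)|\nabla\Theta|^2\ls L^3 .
\end{equation}

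\emph{The charge balance.} By \eqref{charge},
\[
\iint\bj\cdot\nabla\chi=\Big[\cE-\lambda^2\int\nabla\psi\cdot\nabla\Theta\Big]_0^{T'}+\iint q\,\partial_t\Theta .
\]
By \eqref{Wreg}, $\nm{\partial_t\Theta}_{L^2_{t,x}}+\sup_t\nm{\nabla\Theta}_2\la1/K$. So the terms with $\Theta$ on the right are $\la\lambda/K$, and $-\iint\bj\cdot\nabla\chi\le2$. Next, $\int\nabla q\cdot\nabla\psi=\lambda^{-2}\nm q_2^2\ge0$. By \eqref{QN} and \eqref{volt}, $\iint|\nabla q||\nabla\Theta|\ls1$. By \eqref{rem} and \eqref{Esmall}, $\iint|\bj_1||\nabla\chi|\ls\lambda^c$. Therefore
\begin{equation}\label{test}
\iint\rho\nabla u\cdot\nabla\chi\le C .
\end{equation}

\emph{The region $\rho>k_0$.} We have $\nabla\chi=\nabla u+\Xi$, where
\[
\Xi=\beta\frac{(k-b)\nabla\rho}{\rho\hat\rho}+\beta\frac{\nabla\rho-\hat\rho\nabla H}{\hat\rho}-\nabla\big(\phi_*(1-h)\big).
\]
The last two terms contribute $O(1)$ to $\iint\rho|\Xi|^2$. By Lemma~\ref{basic}(c), the first contributes $\ls\min\{1,k^2/x^2\}$ on each level $\{x\le\rho<2x\}$. Hence $\iint_{\{\rho>k_0\}}\rho|\Xi|^2\ls\log(k/k_0)\ls\log L$, and
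\begin{equation}\label{outer}
\iint_{\{\rho>k_0\}}\rho\nabla u\cdot\nabla\chi\ge\frac12\iint_{\{\rho>k_0\}}\rho|\nabla u|^2-C\log L .
\end{equation}

\emph{The region $\rho\le k_0$.} Here we write
\[
\rho\nabla u\cdot\nabla\chi=\rho\nabla\phi\cdot\nabla\psi-\rho\nabla u\cdot\nabla\Theta-\beta\nabla\rho\cdot\nabla\psi .
\]
The first term is at least $-k_0|\nabla\phi_*|^2$. The integral of the second is $\la(k_0/k)^{1/2}$ in modulus, by \eqref{volt}. For the third, let $y:=\min\{\rho,k_0\}-b\in\HD$ and $\zeta:=\zeta_K$. Then $|y|\le\min\{\rho,k_0\}$ and
\[
\iint_{\{\rho\le k_0\}}\nabla\rho\cdot\nabla\psi=\lambda^{-2}\iint q(1-\zeta^2)y+\iint y\,\nabla\zeta^2\cdot\nabla\psi+\iint\zeta^2\nabla y\cdot\nabla\psi .
\]
The first integral on the right is $\la\lambda^{-1}K^{1/2}k_0=k_0/K$. Since $\iint\rho|\nabla\psi|^2\la1$, the second is $\la(k_0/K)^{1/2}$. The third is $\la(k_0/K)^{1/4}$, by Lemma~\ref{low} at the level $Ck_0$ with $\delta=K$. For large $m$, this region thus contributes at least $-1$ to \eqref{test}. Together with \eqref{outer}, this proves the claim.
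\end{proof}

\subsection{The displacement current}
We next show that $\rho\nabla u$ is nearly divergence free at most times. For this we need an approximation of $\rho$ whose regularity costs only powers of $L$.

\begin{lemma}\label{approx}
There is a solution $w$ of $\partial_tw+\bv\cdot\nabla w+D\cA w=G$, $w(0)=\rho(0)-b$, with $G$ bounded and $|G|\le|F|$, such that
\[
\nm{P_\pm-w}_\cX\ls\lambda^c,\qquad\int_0^{T'}[w]_{5/3}\,dt+\nm{\partial_tw}_{L^2H^{-1}_D}\la1 .
\]
\end{lemma}

\begin{proof}
Let $\Lambda:=\lambda^{-1/8}$ and $G:=F\mathbf 1_{\{|F|\le\Lambda\}}$. The energy estimate and Lemma~\ref{basic}(d) give $\nm w_\cX+\nm{\partial_tw}_{L^2H^{-1}_D}\la1$. Duhamel's formula and Lemma~\ref{aux}(i) then bound $\int[w]_{5/3}\,dt$. Moreover $\nm{\nabla w}_\cX\la\Lambda$.

Test \eqref{P} with $U_\pm:=P_\pm-b-w$ and the equation for $w$ with $a_\pm U_\pm$. With $\Psi'(x)=x$,
\begin{multline*}
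\frac12\frac d{dt}\sum a_\pm\nm{U_\pm}_2^2+\sum\theta_\pm\nm{\nabla U_\pm}_2^2+\mathcal S_\Psi\\
=\int q\nabla\phi\cdot\nabla w+(\theta_+-a_+D)\int q\Delta w+\sum a_\pm\int(F-G+R_\pm)U_\pm .
\end{multline*}
Interpolation between $L^2_{t,x}$ and $L^{10/3}_{t,x}$ gives $\nm q_{L^{5/2}_{t,x}}\la\lambda^{1/2}$, so $\iint|q||\nabla w|^2\la\lambda^{1/2}\Lambda^2$. The time integrals of the first two terms on the right are thus $\la\lambda^{1/4}\Lambda$. By Lemma~\ref{basic}(d), $\nm{F-G}_{L^{10/7}_{t,x}}\la\Lambda^{-1/13}$, so that of the last term is $\la\Lambda^{-1/13}\sum\nm{U_\pm}_\cX$. Now use \eqref{screen} and \eqref{q0}.
\end{proof}

For a small $c>0$, the function
\[
\cM:=1+\nm\rho_\infty+\cJ+\cI+[w]_{5/3}+\lambda^{-c}\Big(\nm{\bj_1}_2+\sum\nm{P_\pm-w}_{H^1}\Big)
\]
satisfies $\int\cM\,dt\la1$. Moreover $\nm{\rho\nabla u}_2\ls\cM$ and $\nm{\bj+\mu\rho\nabla u}_2\ls\lambda^c\cM$.

\begin{lemma}\label{disp}
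There is a function $\cB\ge\cM$ on $(\lambda,T')$ with $\int\cB\,dt\la1$ such that $\nm{\Pi(\rho\nabla u)}_r\ls\lambda^c\cB^C$ for a.e.\ $t\in(\lambda,T')$.
\end{lemma}

\begin{proof}
Let $S:=\lambda^{-c_1}$, where $c_1\in(0,1)$ is chosen last, and $\tau:=S\lambda^2\le\lambda$. For $t>\lambda$ put
\[
t_1:=t-\tau,\qquad\cB=\cB(t):=\cM(t)+\cM(t_1)+\frac1\tau\int_{t_1}^t\cM .
\]
We freeze the conductivity at the time $t_1$: let $g:=\mu\,w(t_1)^+$. Then $\nm g_\infty+\nm{\nabla g}_{18/5}\ls\cB$ and $\nm{g-\mu\rho(t_1)}_2\ls\lambda^c\cB$.

\emph{The frozen semigroup.} Let $\mathcal T(y):=e^{-y\Pi g\Pi}$. We claim that
\begin{equation}\label{semi}
\nm{\mathcal T(y)\Pi(\sqrt g\,\mathbf f)}_2\le y^{-1/2}\nm{\mathbf f}_2,\qquad\nm{\mathcal T(y)\Pi\mathbf f}_r\ls(1+y)\cB\nm{\mathbf f}_r .
\end{equation}
The first bound follows from the spectral theorem, as $\Pi g\Pi=(\Pi\sqrt g)(\Pi\sqrt g)^*$. For the second, Duhamel's formula gives
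\[
\mathcal T(y)\Pi\mathbf f=\Pi(e^{-yg}\mathbf f)+\int_0^y\mathcal T(y-y')\,\Pi g(1-\Pi)(e^{-y'g}\mathbf f)\,dy'.
\]
If $\Pi\mathbf h=0$ and $\chi\in\HD$, then $g\chi\in\HD$, so $\int g\mathbf h\cdot\nabla\chi=-\int\chi\,\mathbf h\cdot\nabla g$. Since $\frac16+\frac1r+\frac5{18}\le1$, this gives $\nm{\Pi(g\mathbf h)}_2\ls\cB\nm{\mathbf h}_r$. Now use Lemma~\ref{aux}(iii) and the fact that $\mathcal T$ contracts $L^2$.

\emph{The error of freezing.} For $t'\in(t_1,t]$ let
\[
X(t'):=\nabla\psi(t')-\nabla\psi(t_1),\qquad\Upsilon(t'):=\bj(t')-\bj(t_1)+gX(t').
\]
Since $\lambda^2X'=\Pi\bj$, we have $\nm X_2\ls S\cB$, and so $\nm{\Upsilon(t')}_2\ls S\cB(\cM(t')+\cB)$. Lemma~\ref{approx} and the inequality $[f]_1\le[f]_{-1}^{1/4}[f]_{5/3}^{3/4}$, applied to $f=w(t')-w(t_1)$, give
\[
\nm{\rho(t')-\rho(t_1)}_{H^1}\ls\lambda^c(\cM(t')+\cB).
\]
Furthermore, pointwise in $\Om$,
\begin{multline*}
\big|(\rho\nabla\phi)(t')-(\rho\nabla\phi)(t_1)-\min\{\rho(t'),\rho(t_1)\}X(t')\big|\\
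\le|\rho(t')-\rho(t_1)|^{1/2}\big(|\sqrt\rho\nabla\phi|(t')+|\sqrt\rho\nabla\phi|(t_1)\big).
\end{multline*}
As $-\bj=\mu\rho\nabla\phi-\mu\beta\nabla\rho+O_{L^2}(\lambda^c\cM)$, these bounds show that
\begin{equation}\label{Ups}
\nm{\Upsilon(t')}_m\ls\lambda^cS\cB(\cM(t')+\cB)
\end{equation}
for $m=1$. By interpolation, \eqref{Ups} also holds for $m=r$, with a smaller $c$ independent of $c_1$.

\emph{Relaxation.} In the variable $y=(t'-t_1)/\lambda^2\in(0,S)$ we have $\partial_yX+\Pi gX=\Pi\bj(t_1)+\Pi\Upsilon$ and $X|_{y=0}=0$. Hence
\[
\Pi\bj(t)=\mathcal T(S)\Pi\bj(t_1)+\Pi\Upsilon(t)-\int_0^S\mathcal T(S-y)\,\Pi g\Pi\Upsilon\,dy .
\]
By $|\sqrt g-\sqrt{\mu\rho}|\le|g-\mu\rho|^{1/2}$ and the same interpolation,
\[
\bj(t_1)=-\sqrt g\,(\sqrt{\mu\rho}\,\nabla u)(t_1)+O_{L^r}(\lambda^c\cB).
\]
So \eqref{semi} and \eqref{Ups} give $\nm{\Pi\bj(t)}_r\ls(S^{-1/2}+\lambda^cS^3)\cB^C$. Choose $c_1=c/4$.
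\end{proof}

\subsection{The current is small}

\begin{proposition}\label{small}
We have $\iint\rho|\nabla u|\ls L^{-1/12}\log L$.
\end{proposition}

\begin{proof}
By Proposition~\ref{energy} and Lemma~\ref{basic}(c), the function
\[
\cN(t):=1+\int_{\{\rho>K\}}\rho|\nabla u|^2+\frac\cI L+\int_{\{\rho>1/L\}}\frac{|\nabla\rho|^2}\rho
\]
satisfies $\int\cN\,dt\ls\log L$. Let $\eta:=\lambda^{c_2}\ge K$ with a small $c_2>0$. The times with $t\le\lambda$ or $\cB(t)>1/\eta$ have measure $\la\eta$. Since $\int\rho|\nabla u|\ls(\cJ+\cI)^{1/2}$, they contribute $\la\eta^{1/2}$. It therefore suffices to prove $\int\rho|\nabla u|\ls L^{-1/12}\cN$ at almost every other time, and we fix such a time.

\emph{Step 1: the flux through the level sets of $u$.} We claim that for every nondecreasing $1$-Lipschitz function $f:\R\to[0,1]$ there is a set $B$ with $|B|\ls\eta^{99}$ and
\begin{equation}\label{flux}
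\int_{\{\rho>\eta^{1/2}\}\setminus B}f'(u)\,\rho|\nabla u|^2\ls L^{-1/2}\cN .
\end{equation}
Let $\xi(x):=\min\{(x-1)^+,1\}$ and $Y:=\sqrt\rho\,\xi(\rho/\eta)f(u)$. Then $\nm Y_{H^1}^2\ls\min\{L\cN,1/\eta\}$ and $\nm Y_\infty\le\eta^{-1/2}$. Apply Lemma~\ref{aux}(iv). There are at least $cL$ powers of two $\Lambda$ in $[\eta^{-50},\eta^{-51}]$, and $\sum_\Lambda\Lambda\mathbf 1_{\{Y^*>\Lambda\}}\le2Y^*$. So for one of them, $B:=\{Y^*>\Lambda\}$ satisfies
\begin{equation}\label{pigeon}
\Lambda\int_{B\cap\{\rho>\eta\}}\sqrt\rho\,|\nabla u|\ls L^{-1}\cN^{1/2}\nm{Y^*}_2\ls L^{-1/2}\cN,\qquad|B|\ls\eta^{99}.
\end{equation}

Let $h(x)$ be $0$ for $x\le2\eta$, $1$ for $x\ge\eta^{1/2}$, and affine in $\log x$ in between. Then $|xh'(x)|\ls1/L$. Put $\omega(x):=h(x)/\sqrt x$ and $Z:=\omega(\rho)Y_\Lambda\in\HD$, so that
\[
\nabla Z=\omega(\rho)\nabla Y_\Lambda+Y_\Lambda\omega'(\rho)\nabla w+Y_\Lambda\omega'(\rho)\nabla(\rho-w).
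\]
The three terms are $O(\eta^{-52})$ in $L^\infty$, $O(\eta^{-3})$ in $L^3$ and $O(\lambda^c\eta^{-3})$ in $L^2$, respectively. As the exponent conjugate to $r$ is at most $3$, Lemma~\ref{disp} gives, for small $c_2$,
\[
\Big|\int\rho\nabla u\cdot\nabla Z\Big|=\Big|\int\Pi(\rho\nabla u)\cdot\nabla Z\Big|\ls\lambda^c\eta^{-C}\ls\eta .
\]
The part of the first integral over $B$ is $O(L^{-1/2}\cN+\eta^{-4}|B|^{1/6}+\lambda^c\eta^{-4})$, by \eqref{pigeon}. Outside $B$ we have $Z=h(\rho)f(u)$, so the integrand equals
\[
h(\rho)f'(u)\rho|\nabla u|^2+f(u)\,\rho h'(\rho)\,\nabla u\cdot\nabla\rho .
\]
The integral of the last term is $O(L^{-1}\cN^{1/2}\cI^{1/2})=O(L^{-1/2}\cN)$. This proves \eqref{flux}.

\emph{Step 2: the choice of $f$.} Let $\delta:=L^{-1/6}$. For $i\in\mathbb Z$ put $\Om_i:=\{\rho>\delta,\ i\le u<i+1\}$ and $y_i:=\nm\rho_{L^3(\Om_i)}$. Let $\varphi$ be a Lipschitz function equal to $1$ on $[0,1]$ and supported in $[-1,2]$. Apply the Sobolev inequality to $\sqrt\rho\,\xi(2\rho/\delta)\varphi(u-i)$ and sum over $i$. This gives $\bar y:=\sum_iy_i\ls\cN$. Also $\int_{\Om_i}\rho\le\delta^{-1}\int_{\Om_i}\rho^2\ls y_i^2/\delta$.

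If $\bar y>0$, choose $f$ with $f'=y_i/\bar y$ on $(i,i+1)$. Then $\int_{\{\rho>\delta\}}\rho/f'(u)\ls\cN^2/\delta$. The Cauchy--Schwarz inequality, used once with \eqref{flux} and once with $\nm\rho_1\le A$, gives
\[
\int_{\{\rho>\delta\}\setminus B}\rho|\nabla u|\ls\min\big\{L^{-1/4}\delta^{-1/2}\cN^{3/2},\ \cN^{1/2}\big\}\le L^{-1/8}\delta^{-1/4}\cN=L^{-1/12}\cN .
\]
If $\bar y=0$, this holds trivially with $B=\emptyset$. The sets $B$, $\{K<\rho\le\delta\}$ and $\{\rho\le K\}$ contribute $O(\eta^{-1}|B|^{1/2})$, $O((\delta\cN)^{1/2})$ and $O((K/\eta)^{1/2})$, respectively. Each of these is $O(L^{-1/12}\cN)$.
\end{proof}

\subsection{Closure of the estimates}\label{closure}

\begin{proof}[Proof of Proposition~\ref{halve}]
Let $w$ and $G$ be as in Lemma~\ref{approx}. Since $\rho\nabla\phi=\rho\nabla u+\beta\nabla\rho$, there is $C_1$, depending only on $\mathcal D$, with
\[
|F|+|G-\bv\cdot\nabla w|\le C_1|\nabla w|+C_1\big(\rho|\nabla u|+|\nabla(\rho-w)|\big).
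\]
By Proposition~\ref{small} and Lemma~\ref{approx}, the last term is $o(1)$ in $L^1_{t,x}$, and $\sup_t\nm{\rho-w}_1=o(1)$. Here $o(1)$ tends to zero as $N\to\infty$, at a rate depending only on $\mathcal D$, $A$ and $T_*$. Lemma~\ref{drift} gives $C_2,c_3>0$, \emph{independent of $A$ and $T_*$}, such that
\[
\nm{\rho(t)}_1\le C_2e^{-c_3t}+o(1)\quad(t\le T'),\qquad\iint|F|\le C_2+o(1).
\]
Fix $A:=C_2+2$ and $T_*\ge2$ with $C_2e^{-c_3(T_*-1)}\le\frac14$, and then take $C_*$ large. These bounds and Lemma~\ref{basic}(b) show that the three inequalities in \eqref{boot} are strict. They hold for small $T'$, so by continuity they hold for all $T'\le T_*$ with $T'<T$. Lemma~\ref{basic}(b) gives the first assertion.

If $T_*<T$, then \eqref{Esmall} and Lemma~\ref{basic}(b) give a time in $(T_*-1,T_*)$ at which $P_\pm-b\in\HD$, $\nm\rho_1\le\frac12$, $\cE\ls\lambda^c$ and $\nm{P_\pm}_{H^1}\ls L^2$. For large $C_*$ this time is $N/2$-admissible.
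\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
First take $N=1$ and $\Phi'(x)=x-b$ in \eqref{ent}. Since $\int|F|\rho\ls\nm{\nabla\phi}_6\nm\rho_3\nm\rho_2$, the function $y:=1+V^2+\sum a_\pm\nm{P_\pm-b}_2^2$ satisfies
\begin{equation}\label{ric}
y'+c\sum\nm{P_\pm}_{H^1}^2\le Cy^2 .
\end{equation}
Let $N_1:=N_0+V^2$. On $(0,c/N_1)\cap(0,T)$ we obtain $y\ls N_1$ and $\int\nm{P_\pm}_{H^1}^2\,dt\ls N_1$. Either this interval is all of $(0,T)$, and \eqref{A2} holds, or it contains a $CN_1$-admissible time $t_0\le1$.

In the second case put $N_*:=\exp(C_*(1+V^2))$ and $N^{(i)}:=\max\{2^{-i}CN_1,N_*\}$. Proposition~\ref{halve} produces $N^{(i)}$-admissible times $t_i$ with $1\le t_{i+1}-t_i\le T_*$, for as long as $t_i+T_*<T$. On $[t_i,t_i+T_*]\cap[0,T)$ it gives $\nm s_2\ls N^{(i)}\log^3N^{(i)}\ls(N^{(i)})^2$. This proves \eqref{A2}.

For \eqref{Ainf}, let $\tau:=\min\{t,1\}$, and let $Y$ be the supremum of $1+V+\nm s_2$ over $(t-\tau,t)$. Apply Lemma~\ref{smooth} from the time $t-\tau$, and let $t'$ denote the time elapsed. Since $\nm F_{3/2}\ls Y^2$, we get $\nm s_3\ls Y^2t'^{-1/4}$, and hence $\nm F_2\ls Y^3t'^{-1/4}$. A second application gives $\nm{s(t)}_\infty\ls\tau^{-3/4}Y+Y^3$, which implies \eqref{Ainf}.
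\end{proof}

If $p_0,n_0$ are bounded, the choice $m_0=\infty$ in Lemma~\ref{smooth} shows that the solution is also bounded up to $t=0$, by a constant depending only on $\mathcal D$, $V$ and $\nm{s(0)}_\infty$.

\section{Global existence: proof of Theorem~\ref{B}}\label{s4}

\subsection{The local theory}
Besides \eqref{town} we use, for $M\ge1$ and $E=|\nabla\phi|$, the source
\[
F_M:=\mu_-E\big(\alpha_1e^{-\alpha_2/E}n^+-\eta_0\min\{n^+,Mp^+\}\big),
\]
which satisfies \eqref{S} with the same $\gamma$. Since $E\mapsto Ee^{-\alpha_2/E}$ is Lipschitz, both sources obey
\[
|F(p,n,E)-F(\bar p,\bar n,\bar E)|\le C_M\big[E(|p-\bar p|+|n-\bar n|)+(|\bar p|+|\bar n|)|E-\bar E|\big].
\]
On an interval of length $\tau$ we have $\nm{f\nabla\phi}_{L^2_{t,x}}\ls\tau^{1/4}\nm f_\cX\nm\phi_{L^\infty H^2}$. Consider the map that inserts given densities into the Poisson equation, the drift and the source, and solves the resulting linear convection--diffusion equations. By these two inequalities it is a contraction on a ball of $\cX$ for small $\tau$, and $\tau$ depends on the initial data only through their $L^2$-norms. So for either source there is a unique maximal weak solution, and $\nm p_2+\nm n_2\to\infty$ as $t\uparrow T_{\max}$ if $T_{\max}<\infty$.

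Testing with negative parts and using Gronwall's inequality gives $n\ge0$ in both cases. For $F_M$ it also gives $p\ge0$, because $F_M\ge0$ where $p\le0$.

\subsection{Proof of Theorem~\ref{B}}
Part (i) follows from the local theory and Theorem~\ref{A}. For the same reason, the solutions with source $F_M$ are global and satisfy \eqref{A2}--\eqref{Ainf} uniformly in $M$. For $\eta_0=0$ they solve \eqref{sys}--\eqref{town}, which proves the first assertion of (ii).

\emph{Weak attachment.} Let $p_0,n_0$ be bounded, let $p_0,\,p_D|_{\GD}\ge\varrho$ with $0<\varrho\le1$, and let $\eta_0\le\delta\le1$ with $\delta>0$. The solutions with source $F_M$ satisfy $\nm s_\infty+\nm{\nabla\phi}_6\le C'$ for all $t$. Here and below, primed constants do not depend on $M$, $\eta_0$ or $\delta$. The function $Y:=\log(\varrho/(p+\delta))$ is nonpositive initially and on $\GD$, and
\[
\partial_tY-\epsilon_+\Delta Y=(\mu_+\nabla\phi-\bv)\cdot\nabla Y-\epsilon_+|\nabla Y|^2+\frac{\mu_+p(p-n)/\epsilon_0-F_M}{p+\delta}\le C''(1+|\nabla\phi|^2).
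\]
By comparison and Lemma~\ref{aux}(i), $Y\le C'''$ for all times. For $\delta:=\varrho e^{-C'''}/2$ this gives $p\ge\delta$. If $M\ge C'/\delta$, then $n\le Mp$, so $F_M$ coincides with \eqref{town}. This proves (ii) with $\eta_*=\delta$.

\emph{The limit $M\to\infty$.} On each bounded time interval, \eqref{A2} and \eqref{ric} bound the solutions $(p^M,n^M)$ in $\cX$. The drift terms and the sources are then bounded in $L^2_{t,x}$, and the time derivatives in $L^2H^{-1}_D$. By the Aubin--Lions lemma and a diagonal argument, a subsequence converges a.e.\ and locally in $L^2_{t,x}$, and the potentials converge locally in $L^2H^2$. The functions $\min\{n^M,Mp^M\}\in[0,n^M]$ converge a.e.\ to $n$ on $\{p>0\}$. A subsequence therefore converges weakly to $\vartheta n$, with $\vartheta$ as in (iii). These convergences allow us to pass to the limit in the weak formulation and in the bounds.\qed

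\section{Sharpness: proof of Theorem~\ref{C}}\label{s5}

\subsection{Blow-up through attachment}
Let $\zeta:=(1-|x|^2)^2$, let $A$ be large, and put
\[
\varrho:=e^{-A}/A,\qquad p_D=n_D=p_0=\varrho,\qquad n_0=\varrho+A\zeta/2 .
\]
Here constants depend only on $\alpha_1$ and $\eta_0$, and $cE\le-\Gamma(E)\le CE$. Suppose that $T_{\max}>1$. By uniqueness, the solution is radial.

Test the carrier equations with $(p-A)^+$ and $(n-A)^+$ and add. The screening term is nonnegative and $F\le0$, so $p,n\le A$. Thus $-p(p-n)\le Ap$ where $p>0$, and testing with $(p-\varrho e^{At})^+$ gives $p\le\varrho e^{At}\le1/A$ for $t\le1$.

In this subsection $r=|x|$. Let $m_+(r):=-\int_0^rp\,r'dr'$ and $m_-(r):=\int_0^rn\,r'dr'$. Then $r\partial_r\phi=m_++m_-$, $m_+\ge-1/A$ and $0\le m_-\le A$. Put
\[
y:=-\int p\zeta=8\pi\int_0^1m_+r(1-r^2)\,dr,\qquad z:=\int n\zeta^2,\qquad\Sigma(t):=\int_0^t\!\!\int|F|\zeta .
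\]
Since $pm_-\le1$,
\[
\int p\nabla\phi\cdot\nabla\zeta=-4\int p\,(m_++m_-)(1-r^2)\,dx\ge8\pi\int_0^1m_+^2r\,dr-C\ge cy^2-C .
\]
Since $\Delta\zeta\ge-C\zeta$ and $p\le1$, we also have $-\int p\Delta\zeta\ge-Cy-C$. Testing the ion equation with $\zeta$ therefore gives
\[
y'\ge cy^2-C+\Sigma',\qquad y(0)\ge-C .
\]
As $y$ is finite on $[0,1]$, this forces $y(\frac12)\le C$, and hence $\Sigma(\frac12)\le C$.

On the other hand, $\Delta\zeta^2\ge-C\zeta^2$ and $|\nabla\zeta^2|\le C\zeta$, so $z'\ge-Cz-C\Sigma'$. Thus $z\ge cA-C$ on $[0,\frac12]$. Finally $|\nabla\phi|\ge m_--1/A$, and by Jensen's inequality
\[
\int n\,m_-\zeta=\pi\int_0^1m_-^2|\partial_r\zeta|\,dr\ge\frac1{4\pi}\Big(\int n\zeta\Big)^2 .
\]
Hence $\Sigma'\ge cz^2-C$, and $\Sigma(\frac12)\ge cA^2$ for large $A$. This contradiction shows that $T_{\max}\le1$. The $L^2$-norm blows up by the local theory, and $p$ changes sign by Theorem~\ref{B}(i).\qed

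\subsection{Exponentially large stationary solutions}
We look for solutions depending only on $x=x_1$. With $E=-\phi'>0$, the stationary problem is equivalent to
\[
p-n=E',\qquad-E''+sE=j,\qquad-(s-E^2/2)''=2\Gamma(E)n,
\]
where $j$ is a constant, and $E'=0$, $s=2$ at $x=0,1$. Let $\omega:=x(1-x)$ and $\kappa:=1/200$. For large $B$, let $\mathcal K\subset C([0,1])^2$ be the closed convex set of pairs with
\[
1+\kappa B\omega\le p,n\le1+2B\omega,\qquad p\le2n .
\]
The constants below are absolute.

Given $(p,n)\in\mathcal K$, let $E_1$ solve $-E_1''+sE_1=1$ with Neumann conditions. Then $\int sE_1=1$ and $E_1\ge1/(2B)$. Put $Y:=(\omega^2+\ell^2)^{-1/2}$ with $\ell^3=10/(\kappa B)$. It satisfies the Neumann conditions, and for large $B$
\[
-Y''+sY\ge(\ell^2-2\omega^2)Y^5(1-4\omega)+\kappa B\omega Y\ge cB,
\]
as one sees by treating $\omega\le\ell/2$ and $\omega\ge\ell/2$ separately. Hence $E_1\ls Y/B$. Testing the equation for $E_1$ with a fixed bump function now gives $\int_{1/4}^{3/4}sE_1\ge\frac14$ for large $B$.

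Since $\Gamma(E)/E$ is increasing with a positive limit, there is a unique $j>0$ for which $E:=jE_1$ and $F:=\Gamma(E)n$ satisfy $\int F=B$. From $\Gamma(E)\le\alpha_1E$ we get $j\ge B/\alpha_1$. So $E\ge1/(2\alpha_1)$, and the hypotheses give $\Gamma(E)\ge\alpha_1E/2$. As $n\ge s/3$, it follows that $j\le6B/\alpha_1$ and $\int_{1/4}^{3/4}F\ge B/24$. The solution of $-U''=F$, $U(0)=U(1)=0$, therefore satisfies
\[
B\omega/96\le U\le B\omega .
\]
Moreover $sE\ls j$, so that $|E''|\ls j$, $|E'|\ls j\omega$ and $|(E^2)'|\ls j^2/B$. Let $I$ be the affine function equal to $E^2$ at $0$ and $1$, and define
\[
\tilde p:=1+U+\tfrac14(E^2-I)+\tfrac12E',\qquad\tilde n:=1+U+\tfrac14(E^2-I)-\tfrac12E'.
\]
The terms after $U$ are $O(B\omega/\alpha_1)$, so $(\tilde p,\tilde n)\in\mathcal K$ for large $\alpha_1$. The map $(p,n)\mapsto(\tilde p,\tilde n)$ is continuous and compact. By Schauder's theorem it has a fixed point, which is a positive stationary solution.

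Normalize $\phi(1)=0$. Then $\nm n_1\ge cB$ and $V\ls\int E\ls\log B$. By Theorem~\ref{A}, $V\to\infty$ as $B\to\infty$, and so $\nm n_1\ge e^{cV}$ for large $B$.\qed

\section{Discussion and open problems}\label{s6}

\emph{The dependence on the voltage.} The logarithm of the absorbing radius is at most of order $V^2$, and in the example of Theorem~\ref{C}(ii) it is at least of order $V$. We have not closed this gap, and we expect the linear order to be the right one.

\emph{Breakdown.} For nonnegative solutions in a fixed geometry, breakdown can be neither blow-up nor unbounded growth. Whether they converge to stationary states remains open; see \cite{He2} for local results.

\emph{Attachment.} We do not know whether the solution of Theorem~\ref{B}(iii) is unique, or whether sign-changing solutions can blow up when $\alpha_1>\eta_0$.

\end{document}
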